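# Generators of generic ideals in Jordan cells, one column at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altafi, Iarrobino, Khatami and Yaméogo determined the number of generators, in each degree, of a generic graded ideal of $K[x,y]$ with a given initial ideal of finite colength. We give a short, self-contained proof that uses only linear algebra and works in every characteristic. Generically, adding a column to the staircase creates one generator and cancels one generator of the next degree, if there is one. Their formula is the solution of this recursion.

## 1. Introduction

### Notation

Let $K$ be a field, $R=K[x,y]$ and $\mathfrak m=(x,y)$. All ideals are homogeneous. The number of minimal generators of degree $n$ of an ideal $I$ is
$$\beta_n(I)=\dim_K(I/\mathfrak mI)_n.$$
The *initial monomial* $\operatorname{in}(f)$ of a nonzero form $f$ is its monomial of highest $y$-degree. The initial monomials of the forms in $I$ span an ideal $\operatorname{in}(I)$, which has the same dimension as $I$ in each degree.

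Let $P$ be a partition with column lengths $c_0\ge c_1\ge\cdots$, extended by zeros. Its boxes are the monomials $x^ay^q$ with $q<c_a$, drawn with $a$ increasing to the right and $q$ increasing downwards. The other monomials span an ideal $E_P$. The *Jordan cell* of $P$ is
$$\mathbb V(P)=\{I:\operatorname{in}(I)=E_P\}.$$
For infinite $K$ it is irreducible, as we reprove below. We write $\beta_n(P)$ for the value of $\beta_n$ at a generic point of the cell, and put $\kappa(P)=\sum_n\beta_n(P)$.

Let $t_n$ be the number of boxes of degree $n$. These *diagonal lengths* form the Hilbert function of $R/E_P$:
$$T=(1,2,\dots,d,t_d,\dots,t_j,0),\qquad d\ge t_d\ge\dots\ge t_j>0.$$
We allow $j=d-1$, which is the case $E_P=\mathfrak m^d$ with $d\ge0$. Put $t_{-1}=0$ and $\delta_n=t_{n-1}-t_n$. Let $\mathcal P(T)$ be the set of partitions with diagonal lengths $T$.

A *hand* is the last box of a row. The *hook* at a box consists of an arm, running from that box to the hand of its row, and a leg, running from that box to the bottom of its column. It is a *difference-one hook* if the arm has one more box than the leg.

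For $i\ge d$, let $\mathfrak h_i$ list the number of difference-one hooks ending at each of the top $\delta_{i+1}$ hands of degree $i$. The tuple $(\mathfrak h_d,\dots,\mathfrak h_j)$ is the *hook code* of Iarrobino and Yaméogo [IY]. Write $\mathfrak h_i=(h_1^{l_1},\dots,h_p^{l_p})$, where $h_1>\dots>h_p\ge0$ and the exponents are multiplicities, and put
$$\tau_{i,k}=l_k+\dots+l_p-h_k\qquad(1\le k\le p).$$
The *component* $P_i$ is the unique partition with hook code $\mathfrak h_i$ and diagonal lengths
$$T_i=(1,2,\dots,\delta_i+\delta_{i+1},\ \delta_{i+1},\ 0).$$
Lemmas 4 and 5 show that these definitions make sense.

### The theorem and previous work

**Theorem 1** ([AIKY, Theorems 3.11, 5.10, 5.15]). *Let $K$ be infinite and $P\in\mathcal P(T)$.*

**(a)** *We have $\beta_d(P)=d+1-t_d$ and*
$$\beta_{i+1}(P)=\max\{0,\ \delta_{i+1}-\delta_i,\ \tau_{i,1},\tau_{i,2},\dots\}\qquad(d\le i\le j).$$
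*All other $\beta_n(P)$ vanish.*

**(b)** *If $T=(1,\dots,d,t,0)$ (the single-block case) and $s=d+1-t$, then*
$$\kappa(P)=s+\max\{0,\ t+1-s,\ \tau_{d,1},\tau_{d,2},\dots\}.$$

**(c)** *In general, $\beta_{i+1}(P)=\kappa(P_i)-(\delta_i+1)$ for $d\le i\le j$, and*
$$\kappa(P)=\sum_{i=d}^{j}\kappa(P_i)-(t_d-t_j)-(j-d).$$

In [AIKY] the characteristic is assumed to be zero or greater than $j$. The single-block case is proved there by an induction with several cases. The general case is proved by counting corners and relations along each diagonal and cancelling them against each other, using the standard bases of Briançon and Galligo. This is the only published proof I know.

A second route is implicit in earlier work of Conca and Valla [CV, §4]. Over any field, they express $\beta_n(I)$ through the rank of a staircase-shaped matrix of parameters. One could compute the generic rank of that matrix and translate the answer into hooks. This route rests on their parametrization of the cell by canonical Hilbert–Burch matrices, whose proof uses Buchberger's criterion, Schreyer's theorem and the Hilbert–Burch theorem.

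### What is new

The new contribution is the proof. It uses no syzygies, standard basis theorems or generic rank computations, and it does not treat the single-block case separately. The idea is to restate the theorem so that a single induction applies to all partitions. Put
$$e_a=a+c_a\qquad(a\ge0),$$
the degree of the first monomial of $E_P$ in column $a$, and define
$$b_n(P)=\max_{r\ge0}\Bigl(\#\{a<r:e_a=n\}-\#\{a<r:e_a=n-1\}\Bigr).$$

**Theorem 2.** *Over any field, every $I\in\mathbb V(P)$ satisfies $\beta_n(I)\ge b_n(P)$ for all $n$, and some $I\in\mathbb V(P)$ attains equality for all $n$ at once. If $K$ is infinite, then $\mathbb V(P)$ is irreducible and equality holds on a dense open subset.*

Section 2 proves this and contains all the algebra. Section 3 rewrites the formula in terms of hooks to give Theorem 1. Section 4 recovers the enumeration of cells by number of generators. The decomposition of the cell as a product of varieties [AIKY, Theorem 2.27] is not needed, and we do not reprove it.

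The ingredients have precedents. The map $I\mapsto I:x$ between cells was studied by Yaméogo [Y], and [AIKY, Lemma 3.10] uses it to count generators in the single-block case. The reverse construction $J\mapsto xJ+Rg$ is the basic double link of Lazarsfeld and Rao [LR]. Its effect on Betti numbers is exploited in [GMS], and its effect on initial ideals in [GMN]. Recursion (2) below is Lindley's queueing recursion [L]. We prove everything we use.

## 2. Proof of Theorem 2

Let $P$ be nonempty, put $c=c_0$, and let $P'$ be $P$ with its first column deleted. Then
$$E_P=xE_{P'}\oplus K[y]\,y^c\qquad\text{and}\qquad y^c\in E_{P'}.$$

**Lemma 3.** *Every $J\in\mathbb V(P')$ contains a form $g$ of degree $c$ not divisible by $x$. The members of $\mathbb V(P)$ are exactly the ideals $I=xJ+Rg$ obtained from such pairs $(J,g)$. As graded vector spaces,*
$$I/\mathfrak mI\ \cong\ \frac{xJ}{x(\mathfrak mJ+Kg)}\ \oplus\ Kg.$$

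*Proof.* A form is divisible by $x$ exactly when its initial monomial is. So $g$ exists because $y^c\in\operatorname{in}(J)$.

Let $I=xJ+Rg$. From $R=xR\oplus K[y]$, $\mathfrak m=xR\oplus yK[y]$ and $g\in J$ we get
$$I=xJ\oplus K[y]\,g,\qquad \mathfrak mI=x(\mathfrak mJ+Kg)\oplus yK[y]\,g. \tag{1}$$
The sums are direct because no nonzero element of $K[y]g$ is divisible by $x$. The first equality gives $\operatorname{in}(I)=xE_{P'}\oplus K[y]y^c=E_P$. Taking the quotient gives the isomorphism.

Conversely, let $I\in\mathbb V(P)$ and put $J=I:x$. Then $xJ=I\cap xR$ has initial ideal $E_P\cap xR=xE_{P'}$, so $J\in\mathbb V(P')$. Choose a form $g\in I\subseteq J$ with $\operatorname{in}(g)=y^c$. The ideals $xJ+Rg\subseteq I$ have the same initial ideal, so they are equal. ∎

*Proof of Theorem 2.* We use induction on the number of columns. Write $[S]$ for $1$ if the statement $S$ is true and $0$ otherwise. For the empty partition, $I=R$ and $e_a=a$, so $\beta_n(I)=b_n(P)=[n=0]$.

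Now let $P$ be nonempty. We have $e_0(P)=c$ and $e_{a+1}(P)=e_a(P')+1$. Separating $r=0$ from $r\ge1$ in the definition of $b_n$ gives
$$b_n(P)=\max\bigl\{0,\ b_{n-1}(P')+[n=c]-[n=c+1]\bigr\}. \tag{2}$$
For $I=xJ+Rg$, Lemma 3 gives
$$\beta_n(I)=\beta_{n-1}(J)+[n=c]-[n=c+1\text{ and }g\notin\mathfrak mJ].$$
Therefore
$$\beta_n(I)\ge\max\bigl\{0,\ \beta_{n-1}(J)+[n=c]-[n=c+1]\bigr\}, \tag{3}$$
with equality for all $n$ if $\beta_c(J)=0$ or $g\notin\mathfrak mJ$.

For every $J$, some allowed $g$ gives equality. Indeed, if $\beta_c(J)>0$, then $J_c\cap\mathfrak mJ$ and $J_c\cap xR$ are both proper subspaces of $J_c$, and no vector space is the union of two proper subspaces. Comparing (2) with (3), induction proves both the lower bound and its simultaneous attainment.

It remains to check that, for infinite $K$, the minimum is the generic value. The coordinates of $I\in\mathbb V(P)$ are the usual Schubert cell coordinates, namely the coefficients of the reduced echelon bases of the spaces $I_n$. Since
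$$\beta_n(I)=\dim I_n-\dim(xI_{n-1}+yI_{n-1}),$$
the condition $\beta_n(I)\le b_n(P)$ is a lower bound on the rank of a matrix in these coordinates. It is therefore open, and it is automatic for $n>j+1$. So equality for all $n$ holds on a nonempty open set.

To see that the cell is irreducible, let $f_0,\dots,f_N$ be the reduced echelon basis of $J_c$, with $\operatorname{in}(f_0)=y^c$. Up to a scalar, the allowed forms are $g=f_0+\lambda_1f_1+\dots+\lambda_Nf_N$. Lemma 3 thus gives a surjection $\mathbb V(P')\times K^N\to\mathbb V(P)$. This map is polynomial: (1) supplies an echelon basis of each $I_n$ with leading coefficients $1$, and reducing it requires no division. By induction, $\mathbb V(P)$ is a polynomial image of an affine space. It is therefore irreducible, and our open set is dense. ∎

## 3. Translation into hooks

The sequence $(e_a)$ satisfies
$$e_{a+1}\le e_a+1,\qquad e_a\ge a,\qquad e_a=a\ \text{ for large }a. \tag{4}$$
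Column $a$ has a box of degree $n$ exactly when $a\le n<e_a$. Hence, for $n\ge0$,
$$\#\{a:e_a\le n\}=n+1-t_n,\qquad \#\{a:e_a=n\}=\delta_n+1. \tag{5}$$
In particular, the smallest term of the sequence is $d$.

**Lemma 4.** *Fix $i\ge d$ and put $m=\delta_{i+1}$. Let $a_1<\dots<a_{m+1}$ be the positions at which $e_a=i+1$, and let $u_r=\#\{a<a_r:e_a=i\}$. Then*
$$\mathfrak h_i=(u_m,\dots,u_1)\qquad\text{and}\qquad u_{m+1}=\delta_i+1.$$

*Proof.* Column $a$ contains a hand of degree $i$ exactly when $e_a\ge i+1\ge e_{a+1}$. The hook that starts in column $a'\le a$ and ends at this hand has arm length $a-a'+1$ and leg length $c_{a'}-(i-a)$. The difference is $i+1-e_{a'}$. So the hand carries exactly $\#\{a'\le a:e_{a'}=i\}$ difference-one hooks.

By (4), the sequence cannot rise past $i+1$ without taking that value. Thus, for $r\le m$, the stretch $a_r\le a<a_{r+1}$ consists of the term $i+1$, then possibly some larger terms, then possibly some smaller terms. Exactly one of its columns contains a hand of degree $i$, namely the last one with $e_a\ge i+1$. That hand carries $u_r$ difference-one hooks.

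Likewise, since $e_a\to\infty$, all terms after position $a_{m+1}$ exceed $i+1$. So no column $a\ge a_{m+1}$ contains a hand of degree $i$. The $m$ hands just found are therefore the rightmost ones, that is, the top ones. Finally, every term equal to $i$ precedes position $a_{m+1}$, so $u_{m+1}=\delta_i+1$ by (5). ∎

*Proof of Theorem 1.* By Theorem 2, $\beta_n(P)=b_n(P)$. By (5), $b_n(P)=0$ for $n<d$ and $b_d(P)=\delta_d+1=d+1-t_d$.

For $i\ge d$, the maximum defining $b_{i+1}(P)$ is attained at the empty prefix or at a prefix ending in $i+1$. In the notation of Lemma 4,
$$b_{i+1}(P)=\max\{0,\ 1-u_1,\ \dots,\ m-u_m,\ m+1-u_{m+1}\}.$$
The last entry is $\delta_{i+1}-\delta_i$. The largest $r\le m$ with $u_r=h_k$ is $r=l_k+\dots+l_p$, and it contributes $\tau_{i,k}$. For $i>j$ we have $m=0$, and the maximum is $0$. This proves (a).

Part (b) is the special case $\delta_d+1=s$, $\delta_{d+1}=t$.

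For $P_i$ we have $s=\delta_i+1$ and $t=\delta_{i+1}$, and the hook code is $\mathfrak h_i$. Comparing (b) for $P_i$ with (a) for $P$ gives $\kappa(P_i)=\delta_i+1+\beta_{i+1}(P)$. Summing,
$$\kappa(P)=\delta_d+1+\sum_{i=d}^j\bigl(\kappa(P_i)-\delta_i-1\bigr)=\sum_{i=d}^j\kappa(P_i)-(t_d-t_j)-(j-d).$$
This proves (c). ∎

**Example.** For $P=(14^2,12,11^2,10,7^2,5^3,4,3,1)$, given by its row lengths, the sequence $(e_a)$ is
$$14,14,15,15,15,13,14,13,14,15,15,14,14,15,14,15,16,17,\dots$$
It contains two $13$'s. The greatest excess of $14$'s over $13$'s in a prefix is $5$, and that of $15$'s over $14$'s is $1$. So $(\beta_{13},\beta_{14},\beta_{15})=(2,5,1)$, in agreement with [AIKY, Example 5.13].

## 4. Components and counting

The next lemma is due to Iarrobino and Yaméogo [IY]. We need it only for counting and, in the single-block case, to know that $P_i$ is well defined. The proof is an insertion argument of a kind familiar from the combinatorics of Dyck paths (compare [HL]).

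**Lemma 5.** *The hook code is a bijection from $\mathcal P(T)$ to the set of tuples $(\mathfrak h_d,\dots,\mathfrak h_j)$ in which $\mathfrak h_i$ is a weakly decreasing sequence of $\delta_{i+1}$ integers in $[0,\delta_i+1]$.*

*Proof.* Call a finite word of integers *admissible* if it ends with its largest letter and no letter exceeds its predecessor by more than $1$. By (4) and (5), the word $e_0\cdots e_{j+1}$ is admissible and consists of $\delta_n+1$ copies of $n$ for each $d\le n\le j+1$. Conversely, any such word has length $j+2$, so the numbers $e_a-a$ decrease weakly to $0$. They are the column lengths of a partition, which lies in $\mathcal P(T)$ by (5).

We build these words from the word of $\delta_d+1$ letters $d$ by inserting the letters $i+1$, for $i=d,\dots,j$ in turn. In an admissible word with largest letter $i+1$, each maximal run of that letter either starts the word or follows an $i$. Deleting these runs therefore leaves an admissible word with largest letter $i$.

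To reverse the deletion, we distribute $\delta_{i+1}+1$ letters $i+1$ among slots $0,\dots,\delta_i+1$. Slot $0$ is the front of the word, and slot $u\ge1$ is immediately after the $u$-th letter $i$. The only constraint is that the last letter go in the last slot. By Lemma 4, $\mathfrak h_i$ lists the slots of the other $\delta_{i+1}$ letters. ∎

**Remark.** In [AIKY, Definition 2.17], $P_i$ is constructed as follows. On the $i$-th diagonal, mark the top $\delta_{i+1}$ hands as boxes and the monomials just below nonempty columns as gaps. If $x^i\in E_P$, mark one more gap above all these. The resulting pattern is used as the diagonal of degree $\delta_i+\delta_{i+1}$ of $P_i$. By the first paragraph of the proof of Lemma 4, the number of difference-one hooks at a marked hand is the number of gaps to its left, in both $P$ and $P_i$. So this construction agrees with our definition.

Let $\mu(T,k)$ be the number of $P\in\mathcal P(T)$ with $\kappa(P)=k$. Call $P$ *special* if $\kappa(P)$ exceeds the minimum of $\kappa$ on $\mathcal P(T)$.

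**Corollary 6** ([AIKY, Theorems 4.2, 5.18, 6.1]).

**(a)** *Let $T=(1,\dots,d,t,0)$ and $s=d+1-t$. All $\binom{s+t}{s}$ partitions in $\mathcal P(T)$ have $\kappa(P)\ge\max\{s,t+1\}$. For $k>\max\{s,t+1\}$, exactly $\binom{s+t}{k}$ of them have $\kappa(P)\ge k$.*

**(b)** *For any $T$, a partition $P\in\mathcal P(T)$ is special if and only if some $P_i$ is special. Moreover,*
$$\mu(T,k)=\sum\ \prod_{i=d}^j\mu(T_i,k_i),$$
*where the sum is over all $(k_d,\dots,k_j)$ with $k_d+\dots+k_j=k+(t_d-t_j)+(j-d)$.*

*Proof.* (a) The lower bound follows from Theorem 1(b). By the proof of Lemma 5, the words $e_0\cdots e_d$ are all the arrangements of $s$ letters $d$ and $t$ letters $d+1$. Read them as walks from $0$, with a step $-1$ for $d$ and a step $+1$ for $d+1$.

The omitted letter $e_{d+1}=d+1$ would only take the walk to height $t+1-s<k-s$. So, by Theorem 2, $\kappa(P)\ge k$ exactly when the walk reaches height $k-s$. Reflecting the part after the first visit to that height is a bijection onto the walks of $s+t$ steps that end at $2k-s-t$. These are the walks with $k$ upward steps, and there are $\binom{s+t}{k}$ of them.

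(b) By Lemma 5, $P\mapsto(P_d,\dots,P_j)$ is a bijection $\mathcal P(T)\to\prod_i\mathcal P(T_i)$. Both statements now follow from Theorem 1(c). ∎
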